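\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of Voisin's generalization\\ of the Kuga-Satake construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a polarized weight $2$ Hodge structure with $h^{2,0}=1$. Kuga and Satake \cite{ks} obtain an abelian variety from the Clifford algebra of $V$. The line $V^{2,0}$ determines a square root $J$ of $-1$ in the real Clifford algebra, left multiplication by $J$ is a complex structure, and the resulting complex torus admits a polarization (see also \cite{deligne}, \cite{vg}).

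In \cite{voisin}, Voisin observed that the Clifford algebra itself carries a weight $2$ Hodge structure compatible with its product, and that an algebra of this kind is all one needs. Her main result is the following:

\begin{theo}[Voisin]\label{main}
Let $(H,\langle\,,\rangle)$ be a polarized integral Hodge structure of weight $2$ with $H^{2,0}\neq0$, which is also an associative ring with unit. Suppose that:
\begin{enumerate}
\item\label{c1} Multiplication is a morphism of Hodge structures from $H\otimes H$ to $H$, of bidegree $(-1,-1)$.
\item\label{c2} For some linear involution $t$ of $H$ and all $a,x,y\in H$,
$$\langle ax,y\rangle=\langle x,t(a)y\rangle,\qquad \langle xa,y\rangle=\langle x,y\,t(a)\rangle.$$
\item\label{c3} The only central elements of $H$ fixed by $t$ are the integers.
\end{enumerate}
Then $H$ carries exactly one weight $1$ Hodge structure for which left multiplication
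$$H\rightarrow Hom\,(H,H)$$
is a morphism from the given weight $2$ Hodge structure to the induced one. This weight $1$ Hodge structure is polarizable, so that $H=H_1(A,\Z)$ for an abelian variety $A$.
\end{theo}

The proof in \cite{voisin}, which is the only one we know of, works with the subspace $W=H^{2,0}H_\C$. One shows that $W\cap\overline W=0$, that $W\oplus\overline W$ is a two-sided ideal, and that this ideal is a direct factor, hence equal to $H_\C$. The longest part is the search for a polarization among the forms
$$\omega_a(x,y)=\langle x,ya\rangle,\qquad t(a)=-a.$$
There $a$ is taken to be a generic sum of commutators of two kinds, $W$ is cut into two pieces, and the cross terms, the sign on each piece and the null vectors are examined in turn. More recently, Charles \cite{charles} proved, by means of Mumford-Tate groups, the related result that a polarizable Hodge structure occurring in the cohomology of a complex torus also occurs in that of an abelian variety.

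The purpose of this note is to derive Theorem \ref{main} from the properties of a single element, the orthogonal projection $e$ of $1$ on $H^{2,0}H^{0,2}$. We check in a few lines that $e$ is an idempotent and that
$$ex-xe=(p-1)x,\qquad x\in H^{p,q}.$$
Adding this formula to its conjugate shows that $e+\overline e$ is central, hence equal to $1$, and this gives the weight $1$ Hodge structure. Its complex structure is left multiplication by an element $J=i(e-\overline e)$ of the algebra, so we can take $a=J$. The positivity of $\omega_J$ is then just the second Hodge-Riemann relation for $H$. Both the study of the ideal $W\oplus\overline W$ and the computations with generic sums disappear, and only linear algebra is used.

We keep from \cite{voisin} the forms $\omega_a$, the passage from real to rational $a$ by density, the idea of applying condition \ref{c3} to a central idempotent, and the uniqueness argument. The other ingredients also have classical models. Projecting $1$ on an ideal is a standard way to find its unit in an algebra with positive involution. Finite $\Z$-gradings of simple algebras are known to come from Peirce decompositions \cite{smirnov}. The fact that polarizability is governed by conjugation by $J$ underlies Deligne's treatment of the Kuga-Satake construction in \cite{deligne}. No result from these papers is used in our proofs.

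Theorem \ref{main} is proved in section \ref{sec1}. In section \ref{sec2}, we identify $e$ for rings acting on the homology of an abelian variety and for Clifford algebras. In section \ref{sec3}, the same element gives a short proof of Voisin's second theorem, in which condition \ref{c3} is weakened, and tells us exactly when uniqueness persists.

\section{Algebras with trivial center\label{sec1}}

Let $H$ be as in Theorem \ref{main}. Condition \ref{c3} will not be needed before Corollary \ref{central}. Put $h(x,y)=\langle x,\overline y\rangle$ on $H_\C$. By the Hodge-Riemann relations, the spaces $H^{p,q}$ are mutually orthogonal for $h$, and $h$ is definite on each of them, with sign $+$ on $H^{2,0}$ and $H^{0,2}$ and sign $-$ on $H^{1,1}$. The product of two subspaces of $H_\C$ denotes the span of the products of their elements. Condition \ref{c1} then reads
$$H^{p,q}H^{r,s}\subset H^{p+r-1,\,q+s-1},$$
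and in particular $H^{2,0}H^{2,0}=H^{0,2}H^{0,2}=0$.

We first record some formal facts. Comparing types in $1\cdot x=x$ shows that the $(1,1)$-component of $1$ is a left unit, so $1\in H^{1,1}$. As adjunction reverses products, so does $t$. Moreover $t$ preserves types, because for $a\in H^{p,q}$ and $y\in H^{r,s}$ the number $h(t(a),y)=\langle1,a\overline y\rangle$ vanishes unless $(r,s)=(p,q)$. Hence $x^*:=t(\overline x)$ is an antilinear involution which reverses products, exchanges $H^{2,0}$ and $H^{0,2}$, and satisfies
$$h(xa,y)=h(x,ya^*).$$

Now let
$$P:=H^{2,0}H^{0,2}.$$
This is a two-sided ideal of the algebra $H^{1,1}$, and $P^*=P$. Since $h$ is definite on $P$, there is a unique $e\in P$ with
$$h(1-e,P)=0.$$

\begin{prop}\label{idem}
The element $e$ is an idempotent which commutes with $H^{1,1}$, and $t(e)=\overline e$. For every $\eta\in H^{2,0}$,
\begin{equation}\label{table}
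e\eta=\eta,\qquad \eta e=0,\qquad e\overline\eta=0,\qquad \overline\eta e=\overline\eta.
\end{equation}
\end{prop}
{\bf Proof.} The two middle equalities hold because $H^{2,0}P=PH^{0,2}=0$. For the first one, $\mu:=(1-e)\eta$ lies in $H^{2,0}$, and as $\mu\eta^*\in P$,
$$h(\mu,\mu)=h(1-e,\mu\eta^*)=0.$$
Thus $\mu=0$.

It follows that $ex=x$ for $x$ in $H^{2,0}$ or in $P$. Applying $*$, we get $xe^*=x$ for $x$ in $H^{0,2}$ or in $P$. In particular
$$e=ee^*=e^*.$$
This gives $e^2=e$, $t(e)=\overline e$ and the last equality of (\ref{table}), and shows that $e$ is a two-sided unit of $P$. Finally, if $x\in H^{1,1}$, then $ex$ and $xe$ lie in $P$, so $ex=exe=xe$.
\cqfd

\begin{coro}\label{central}
The element $u:=e+\overline e$ is central and fixed by $t$, and $u\eta=\eta$ for $\eta\in H^{2,0}$. If condition \ref{c3} holds, then $u=1$.
\end{coro}
{\bf Proof.} By Proposition \ref{idem} and its complex conjugate, we have $t(u)=u$, $u\eta=\eta$ and
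$$ex-xe=(p-1)x,\qquad \overline ex-x\overline e=(q-1)x\qquad\mbox{for }x\in H^{p,q}.$$
As $p+q=2$, $u$ is central. The central elements fixed by $t$ are defined by rational linear equations, so under condition \ref{c3} they are scalars in $H_\C$ as well. Since $H^{2,0}\neq0$, the scalar $u$ must then be $1$.
\cqfd

Assume condition \ref{c3} for the rest of this section, and put $W:=eH_\C$. Then $\overline W=(1-e)H_\C$, so
\begin{equation}\label{dec}
H_\C=W\oplus\overline W
\end{equation}
is a weight $1$ Hodge structure on $H$. The pieces of type $(2,0)$, $(1,1)$, $(0,2)$ of $Hom\,(H,H)$ are respectively
$$Hom\,(\overline W,W),\qquad End\,W\oplus End\,\overline W,\qquad Hom\,(W,\overline W).$$
By Proposition \ref{idem}, left multiplication by $H^{1,1}$ preserves $W$ and $\overline W$, while left multiplication by $H^{2,0}$ kills $W$ and has image in $W$. The case of $H^{0,2}$ is conjugate. So $H\rightarrow Hom\,(H,H)$ is a morphism of Hodge structures.

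We come to the polarization. If a weight $1$ Hodge structure is given by a complex structure $I$ on $H_\R$, a polarization is a rational alternating form $\omega$ which is $I$-invariant and satisfies $\omega(x,Ix)>0$ for $0\neq x\in H_\R$. (A positive multiple of $\omega$ is then integral. For the opposite sign convention, use $-\omega$.)

\begin{prop}\label{polar}
The Hodge structure (\ref{dec}) is polarizable.
\end{prop}
{\bf Proof.} Its complex structure is left multiplication by
$$J:=i(e-\overline e)=i(2e-1)\in H_\R.$$
By Proposition \ref{idem}, we have $J^2=-1$ and $t(J)=-J$, and $J$ commutes with $H^{1,1}$ and anticommutes with $H^{2,0}\oplus H^{0,2}$.

For any $a\in H_\R$ with $t(a)=-a$, the form $\omega_a(x,y)=\langle x,ya\rangle$ is alternating by condition \ref{c2}, and
\begin{equation}\label{inv}
\omega_a(Jx,Jy)=\langle x,t(J)Jya\rangle=\omega_a(x,y).
\end{equation}
Take first $a=J$. Write a nonzero $x\in H_\R$ as $\eta+\xi+\overline\eta$, with $\eta\in H^{2,0}$ and $\xi=\overline\xi\in H^{1,1}$. Then $JxJ=\eta-\xi+\overline\eta$, so
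\begin{equation}\label{pos}
\omega_J(x,Jx)=\langle x,JxJ\rangle=2h(\eta,\eta)-h(\xi,\xi)>0.
\end{equation}
Positive definiteness of the quadratic form $\omega_a(x,Jx)$ is an open condition on $a$, and the subspace $\{a:t(a)=-a\}$ is defined over $\Q$. Hence $\omega_a$ is a polarization for any rational $a$ in this subspace which is close enough to $J$.
\cqfd

Only uniqueness remains. Let $H_\C=W'\oplus\overline{W'}$ be any weight $1$ Hodge structure for which left multiplication is a morphism. Then $H^{2,0}H_\C\subset W'$. As $e\in H^{2,0}H^{0,2}$, this gives $W\subset W'$, and the two spaces have the same dimension. Theorem \ref{main} is proved.
\cqfd

\section{Properties and examples\label{sec2}}

The two illustrations below are not needed elsewhere. They recover statements of \cite[section 2]{voisin}.

\subsection{Rings acting on the homology of an abelian variety}

Let $B$ be an abelian variety, and let $H\subset End\,(H_1(B,\Z))$ be a subring containing the identity, which is a sub-Hodge structure and satisfies the hypotheses of Theorem \ref{main}. Since $e\in H^{2,0}H^{0,2}$, the image of $e$ lies in $H_{1,0}(B)$, and that of $\overline e$ lies in $H_{0,1}(B)$. As $e+\overline e=1$, these are the two Hodge projectors, and $J$ is the complex structure of $B$.

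Therefore, for each $\beta\in H_1(B,\Z)$, the map $x\mapsto x(\beta)$ commutes with the complex structures and defines a morphism $A\rightarrow B$. It is nonzero if $\beta\neq0$, so $B$ is a quotient of $A$ when $B$ is simple.

\subsection{Clifford algebras}

Let $V$ be as in the introduction, and let $H$ be its Clifford algebra, with relations $v^2=-\langle v,v\rangle$. Choose a generator $\eta=v_1+iv_2$ of $V^{2,0}$ with $v_1,v_2$ real and orthonormal, so that
$$\eta^2=0,\qquad \eta\overline\eta+\overline\eta\eta=-4.$$
For the weight $2$ Hodge structure put on $H$ in \cite[section 2.2]{voisin}, one has $\eta\in H^{2,0}\subset\eta H_\C$. The element $f=-\frac14\eta\overline\eta$ of $P$ satisfies $f\eta=\eta$, hence $e=fe=f$. Thus $e+\overline e=1$ whatever the center is, and
$$J=-\frac i4(\eta\overline\eta-\overline\eta\eta)=v_2v_1$$
is the element used by Kuga and Satake.

\section{Algebras with larger center\label{sec3}}

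In this section $H$ is a polarized rational Hodge structure of weight $2$ with $H^{2,0}\neq0$, and an associative $\Q$-algebra with unit satisfying conditions \ref{c1} and \ref{c2}. Let $K^+$ be the algebra of central elements fixed by $t$. Proposition \ref{idem} and the first part of Corollary \ref{central} still apply, and give a nonzero element $u=e+\overline e\in K^+_\R$.

The existence statement below is Theorem 2 of \cite{voisin}. We follow the idea of case b) of the proof given there, which is to extract the missing part of the complex structure from $a$. Written as a polar decomposition, as is usual for symplectic vector spaces, it requires no description of the center and no division into cases.

\begin{theo}\label{general}
If $K^+$ is a field, then $H$ carries a polarizable weight $1$ Hodge structure for which left multiplication $H\rightarrow Hom\,(H,H)$ is a morphism of weight $2$ Hodge structures. It is unique if and only if $u=1$.
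\end{theo}
{\bf Proof.} Since $\overline e\in H^{0,2}H^{2,0}$, (\ref{table}) gives $e\overline e=\overline ee=0$. So $u$ is a real central idempotent of type $(1,1)$, fixed by $t$, and
$$H_\R=H'\oplus M,\qquad H'=uH_\R,\quad M=(1-u)H_\R,$$
is an orthogonal decomposition into two-sided ideals which are real sub-Hodge structures. These ideals are then orthogonal for every $\omega_a$. As $H'_\C$ contains $H^{2,0}\oplus H^{0,2}$, the space $M$ is of type $(1,1)$ and is killed by $H^{2,0}\oplus H^{0,2}$.

The unit of $H'$ is $e+\overline e$, so the computations of section \ref{sec1} apply to $H'$. Left multiplication by $J=i(e-\overline e)$ is a complex structure on $H'$, each $H^{p,q}$ acts on $H'_\C$ by operators of type $(p,q)$, and (\ref{inv}), (\ref{pos}) hold for $x,y\in H'$. Fix a rational $a$ with $t(a)=-a$, so close to $J$ that $\omega_a(x,Jx)>0$ for $0\neq x\in H'$.

We claim that $R:x\mapsto xa$ is invertible. Its kernel $N\subset H$ is a vector space over $K^+$, so $N_\R$ is a free $K^+_\R$-module. On the other hand $uN_\R\subset N_\R\cap H'=0$, because $\omega_a$ is nondegenerate on $H'$. As $u\neq0$, this forces $N=0$.

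On $M$, the form $-\langle\,,\rangle$ is a scalar product for which $R$ is skew-adjoint. Let $S$ be the positive definite square root of $-R^2$ on $M$, and put $I=RS^{-1}$. Then $I$ is an isometry of $M$ with $I^2=-1$. It is a polynomial in $R$, so it commutes with $R$ and with all left multiplications. Hence $\omega_a(x,y)=\langle x,Ry\rangle$ is $I$-invariant on $M$, and
$$\omega_a(x,Ix)=-\langle x,Sx\rangle>0\qquad\mbox{for }0\neq x\in M.$$
The complex structure $(J,I)$ on $H'\oplus M$ is therefore polarized by $\omega_a$. Left multiplication is a morphism of Hodge structures for it, since on $M_\C$ the space $H^{1,1}$ commutes with $I$ and $H^{2,0}\oplus H^{0,2}$ acts by zero. This proves existence.

If $u=1$, the uniqueness argument of section \ref{sec1} applies unchanged. If $u\neq1$, then $M\neq0$, and $(J,-I)$ is a second complex structure for which left multiplication is a morphism. It preserves $\omega_{\lambda a}$ for every $\lambda\in K^+_\R$. For $\lambda=2u-1$, this form equals $\omega_a$ on $H'$ and $-\omega_a$ on $M$, so it satisfies the positivity condition for $(J,-I)$. Any $\lambda\in K^+$ close enough to $2u-1$ then gives a polarization of $(J,-I)$, and uniqueness fails.
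\cqfd

\end{document}
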